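\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title{\vspace{-1.8cm}An elementary construction of 3-tournaments\\ with large domination number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}

\begin{document}
\maketitle

\begin{abstract}
Kor\'andi and Sudakov showed that the domination number of 3-tournaments is unbounded, even if every four vertices are required to contain two triples with a common tail. Their proof relies on digraphs of large girth in which every $k$ vertices have a common in-neighbor, and these were obtained from a theorem of Haight on sumsets. We build such digraphs directly, in a few lines and with no number theory. This gives a short self-contained proof of their result, and much smaller examples.
\end{abstract}

\medskip
A 3-tournament $T$ on a finite vertex set chooses from every triple of vertices one member, called the tail of the triple. A set $X$ is dominating if each vertex $v\notin X$ lies in some triple that has its tail in $X$, and the size of a smallest dominating set is the domination number of $T$. Gy\'arf\'as conjectured that this number is unbounded in general, but bounded when every four vertices contain two triples with a common tail. Kor\'andi and Sudakov \cite{KS} confirmed the first statement and disproved the second by the following theorem.

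\begin{THM}[\cite{KS}] \label{main}
For every $k\ge 1$, some 3-tournament has domination number at least $k+1$, although every four of its vertices contain two triples with a common tail.
\end{THM}

Their argument is a short reduction to a question about finite digraphs. Say that a digraph has property $S_k$ if every set of at most $k$ vertices has a common in-neighbor, and let its girth be the length of a shortest directed cycle. The reduction needs a digraph with property $S_k$ and girth at least 5, and the real difficulty is to find one. For this, \cite{KS} quotes Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHLNVW}, who showed that $S_k$ is compatible with arbitrarily large girth. They start from a theorem of Haight \cite{H}: for all $s$ and $t$ there are a modulus $q$ and a set $Y\subseteq\mathbb{Z}_q$ such that $Y-Y=\mathbb{Z}_q$, while the $s$-fold sumset of $Y$ misses $t$ consecutive residues. Their digraph is a power of the Cayley digraph of a suitable translate of $Y$. This is the only earlier route to Theorem \ref{main} that we know of.

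The purpose of this note is to replace Haight's theorem, the Cayley digraph and its power by one explicit construction. All that it uses is that $N-1$ elements cannot cover a set of size $N$.

\medskip
The closest earlier construction we know comes from distributed computing. Alon, Attiya, Dolev, Dubois, Gradinariu and Tixeuil \cite[Section 4]{AADDGT} consider pairs $(a,A)$ made of an element and a $k$-subset of $\{1,\dots,k^2+1\}$, and let $(a,A)$ beat $(b,B)$ if $b\in A$ and $a\notin B$. To beat $k$ given pairs, they collect the first entries in $A$ and choose $a$ outside all the second entries. This yields property $S_k$ with girth at least 3, and is essentially the case $m=1$ below. Our addition is to replace pairs by longer sequences of sets, which shift by one place along each edge, much as words do in a de Bruijn graph.

Given $k,m\ge 1$, put $N=1+k+\dots+k^{m+1}$. The vertices of the digraph $D(k,m)$ are all sequences $x=(x_0,x_1,\dots,x_m)$ of subsets of $\{1,\dots,N\}$ with $|x_0|=1$ and $|x_i|\le k^i$ for every $i$. There is an edge $x\to y$ exactly when
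\begin{enumerate}[(a)]
\item $y_i\subseteq x_{i+1}$ for $0\le i<m$, and
\item $x_0$ is disjoint from $y_0\cup y_1\cup\dots\cup y_m$.
\end{enumerate}
Informally, $x_0$ is the color of $x$, and $x_i$ lists the colors allowed to appear $i$ steps after $x$. These digraphs give the theorem of \cite{AHLNVW} for all values of the parameters.

\begin{THM} \label{digraph}
The digraph $D(k,m)$ has property $S_k$ and girth at least $m+2$.
\end{THM}

\begin{proof}
Let $X$ be a set of at most $k$ vertices. Together they use at most $k(1+k+\dots+k^m)=N-1$ elements of $\{1,\dots,N\}$, so some element $a$ is unused. Set
\[
v_0=\{a\} \qquad\text{and}\qquad v_{i+1}=\bigcup_{x\in X}x_i \quad\text{for } 0\le i<m.
\]
Then $|v_{i+1}|\le k^{i+1}$, so $v$ is a vertex, and $v\to x$ for every $x\in X$.

Next, suppose that a directed path of length $j$ leads from $y$ to $x$, where $0\le j\le m$. Applying (a) to its edges, from the last to the first, gives $x_0\subseteq y_j$. By (b), there is no edge $x\to y$. Hence no directed cycle has length at most $m+1$.
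\end{proof}

It remains to pass from digraphs to 3-tournaments. This step is due to Kor\'andi and Sudakov, and we include their argument, slightly rearranged, to keep the proof complete. Take a digraph $D$ of girth at least 4 and number its vertices arbitrarily. Call a vertex of a triple $A$ \emph{eligible} if it has an out-neighbor but no in-neighbor in $A$. Since $D[A]$ is acyclic, there is an eligible vertex whenever $A$ spans an edge. In the 3-tournament $T_D$, the tail of $A$ is its smallest eligible vertex, or simply its smallest vertex if $A$ spans no edge. Either way, the tail has no in-neighbor in $A$. (This is the same $T_D$ as in \cite{KS}, where the rule is phrased using longest paths.)

\begin{THM}[\cite{KS}] \label{transfer}
Let $D$ have property $S_k$ and girth at least 4. Then no set of at most $k$ vertices dominates $T_D$. If the girth is at least 5, then in addition every four vertices of $T_D$ contain two triples with a common tail.
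\end{THM}

\begin{proof}
Given a set $X$ of at most $k$ vertices, let $v$ be a common in-neighbor of $X$. As there are no loops, $v\notin X$. No out-neighbor of $v$ is the tail of a triple containing $v$, so $X$ is not dominating.

For the second claim, let $B$ consist of four vertices, so that $D[B]$ is acyclic. If $B$ spans no edge, its smallest vertex is the tail of three triples in $B$. Otherwise, let $y$ be the first vertex of positive indegree in a topological ordering of $D[B]$, and let $x$ be the in-neighbor of $y$ in $B$ with the smallest number. By the choice of $y$, the vertex $x$ has no in-neighbor in $B$. Consider either of the two triples $\{x,y,z\}\subseteq B$. In it, $x$ is eligible and $y$ is not. If $z$ is eligible, then $z\to y$, so $z$ has a larger number than $x$. Thus both triples have tail $x$.
\end{proof}

Taking $D=D(k,3)$ in Theorem \ref{transfer} proves Theorem \ref{main}.

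\medskip \noindent
\textbf{Remarks.}
\begin{itemize}
\item The construction is also economical. Let $k\ge 2$, so that $eN\le 2ek^{m+1}\le k^{m+4}$. For $1\le s\le N$, an $N$-element set has at most $(eN/s)^s$ subsets of size at most $s$. Therefore
\[
\log_k |V(D(k,m))|\le \sum_{i=0}^m (m+4-i)k^i\le k^m\sum_{j\ge 0}\frac{j+4}{2^j}=10k^m.
\]
Property $S_k$ and the girth are preserved if we add a vertex with no out-neighbors and with the same in-neighbors as an existing vertex. So for every $n\ge k^{10k^m}$ there is an $n$-vertex digraph with property $S_k$ and girth at least $m+2$.

\item Kor\'andi and Sudakov asked for the largest domination number of an $n$-vertex 3-tournament, and placed it between $\mathrm{polylog}(\log^* n)$ and $\log_2 n$. The previous remark with $m=2$, combined with Theorem \ref{transfer}, raises the lower bound to $\Omega\big((\log n/\log\log n)^{1/2}\big)$. With $m=3$ we get $\Omega\big((\log n/\log\log n)^{1/3}\big)$ under the four-vertex condition of Theorem \ref{main}. We do not know the correct exponent in either case.

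\item They also asked for the largest girth of an $n$-vertex digraph with property $S_2$. Here too the lower bound recorded in \cite{KS} is $\mathrm{polylog}(\log^* n)$, while a theorem of Lubetzky, Shapira and Sudakov, proved there, gives the upper bound $O(\log\log n)$. For $n\ge 2^{20}$, the first remark with $k=2$ and $m=\lfloor\log_2(\frac{1}{10}\log_2 n)\rfloor$ gives girth at least $\log_2\log_2 n-3$. The answer is therefore $\Theta(\log\log n)$.
\end{itemize}

\end{document}
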